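\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}
\newcommand{\mB}{\mathcal B}
\newcommand{\hb}{\widehat\beta}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\FDR}{\mathrm{FDR}}
\DeclareMathOperator{\sgn}{sgn}

\title{A Two-Point Proof of the Trade-off between\\ Estimation Risk and False Discoveries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sparse estimator is judged both by its accuracy and by the variables it selects. Song and Cheng quantified the conflict between these goals: for $s$-sparse vectors of $n$ normal means, if the squared-error risk must stay below $sf$, then the minimax expected number of false discoveries is of order $n\exp\{-(1/2+o(1))f\}$. We give a short, self-contained proof. Their non-asymptotic lower bound follows, with the same constants, from one event and two parameter vectors. The upper bound follows from one pointwise inequality for soft thresholding. We also show that the upper bound fails when $sf$ is exponentially close to the minimax risk, and that our proof covers every case in which it is true.
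\end{abstract}

\section{Introduction}

A large screening study, such as a search for genes related to a disease, typically reports a list of variables together with their estimated effects. The estimates should be accurate, and the list should contain few variables that have no effect. The two demands already conflict in the normal means model
\begin{equation}\label{model}
y=\beta+\varepsilon,\qquad \varepsilon\sim N(0,I_n),
\end{equation}
where $\beta$ lies in the set $\mB(n,s)$ of vectors in $\mathbb R^n$ with at most $s$ nonzero entries.

Selection on its own is well understood. Sharp results are available for Hamming loss \cite{BMNT,BNST} and for the sum of the false discovery and false negative rates \cite{ACR}. Concerning its relation to estimation, \cite{ABDJ} showed that thresholding by the Benjamini--Hochberg rule \cite{BH} can be asymptotically minimax, while \cite{LP} showed that consistently identifying zero coefficients is costly in maximal risk.

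The closest work is that of Song and Cheng \cite{SC}. Let $\FP(\hb)=\#\{i:\hb_i\neq0,\ \beta_i=0\}$, and define
\[
\Omega_f=\Big\{\hb:\sup_{\beta\in\mB(n,s)}E_\beta\|\hb-\beta\|^2\le sf\Big\},\qquad
D(f)=\inf_{\hb\in\Omega_f}\ \sup_{\beta\in\mB(n,s)}E_\beta\FP(\hb).
\]
Their main theorem, consisting of their Theorems 2.1 and 2.2, is
\begin{equation}\label{main}
D(f)\asymp n\exp\{-(1/2+o(1))f\},
\end{equation}
together with an explicit lower bound valid for every $n$. Theirs is the only earlier proof that we know.

For the lower bound, they introduce two priors and factor each of them at every coordinate. Integrating out the other coordinates produces $n$ randomized scalar tests. They apply the Neyman--Pearson lemma to each test, and then solve a constrained minimization over the $n$ powers, which requires the convexity of $a\mapsto\Phi(\Phi^{-1}(a)-\mu)$. For the upper bound, they maximize the risk of hard thresholding over three ranges of signal size.

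The objective of this paper is a simpler proof of \eqref{main}, based on two observations.
\begin{enumerate}
\item (Lower bound) Shuffle the coordinates at random before applying the estimator. The risk and the false discoveries are then both tied to the single event $\{\hb_1\ne0\}$, and it suffices to compare its probability under two fixed vectors. The conditional priors, the marginal tests and the convex minimization all disappear.
\item (Upper bound) Soft thresholding is 1-Lipschitz, which bounds its error at all signal sizes at once. We apply it to $y$ when $f\ge2\log(n/s)$, and to a nearly minimax estimator otherwise. The value of the minimax risk is not needed.
\end{enumerate}
The second observation also repairs the statement of the upper bound, which is false for some sequences $f$ admitted in \cite{SC}. Theorem \ref{necessary} shows that we omit only those sequences.

The ingredients have earlier sources. Comparing $s-1$ with $s$ signals of equal height through the Neyman--Pearson lemma is the idea of \cite{SC}, and our shuffle performs the averaging that their priors perform. Reduction by permutation symmetry is classical; see \cite{BMNT,W} for its use in selection problems. The risk bound $1+t^2$ for soft thresholding is from \cite{DJ}, and the derivation below is a scalar case of a standard argument in proximal denoising \cite{OH}. Thresholding a pilot estimator, and charging the false positives to its squared error, is familiar from the thresholded Lasso \cite{GBZ}.

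Section \ref{results} states the main theorem, followed by complements on the false discovery rate and on regression. Section \ref{discussion} is a brief discussion. Appendix \ref{mainproofs} contains the entire proof of the main theorem, and Appendix \ref{otherproofs} proves the complements.

\medskip
\noindent{\bf Notation.} The standard normal density and distribution function are $\phi$ and $\Phi$. We use the facts that $2\Phi(-x)\le e^{-x^2/2}$ for $x\ge0$ and that $\Phi(-x)\sim\phi(x)/x$ as $x\to\infty$. We set $\sgn0=0$ and $\inf\emptyset=\infty$. In asymptotic statements, $s$ and $f$ depend on $n\to\infty$, and $\zeta=\limsup s/n<1$, as in \cite{SC}. The minimax risk per signal is
\[
r=\frac1s\inf_{\hb}\sup_{\beta\in\mB(n,s)}E_\beta\|\hb-\beta\|^2 .
\]
References to the text of \cite{SC} are to its arXiv version.

\section{Estimation Risk and False Discoveries}\label{results}

\subsection{Normal Means Models}

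We begin with the lower bound, which is Theorem 2.1 of \cite{SC}.

\begin{theorem}\label{lower}
In model \eqref{model}, for all $1\le s\le n$ and $f>0$,
\begin{equation}\label{nonasy}
D(f)\ge(n-s+1)H(f),\qquad H(f)=\sup_{c>1}\Phi\big(\Phi^{-1}(1-1/c)-\sqrt{cf}\big).
\end{equation}
If $\limsup f=\kappa<\infty$, then $\liminf D(f)/n\ge(1-\zeta)H(\kappa)$. If $f\to\infty$, then $D(f)\ge n\exp\{-(1/2+o(1))f\}$.
\end{theorem}

The argument of $\Phi$ in \eqref{nonasy} tends to $-\infty$ as $c\downarrow1$ and as $c\to\infty$. The supremum is therefore attained, so $H$ is strictly decreasing with values in $(0,1)$.

For bounded $f$, the matching upper bound is $D(f)\le n$, which holds whenever $\Omega_f$ is nonempty. For diverging $f$, consider the following condition on the gap between $f$ and $r$:
\begin{itemize}
\item[(G)] for every $\delta>0$, we have $f-r\ge e^{-\delta f}$ for all large $n$.
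\end{itemize}
It holds if $\liminf f/r>1$, and it even allows $f-r$ to vanish like any power of $1/f$.

\begin{theorem}\label{upper}
In model \eqref{model}, the following hold for all $1\le s\le n$.
\begin{itemize}
\item[(a)] If $f\ge\max\{5,\,2\log(n/s)\}$, then $D(f)\le ne^{1-f/2}$.
\item[(b)] If $f>r$, then $D(f)\le4sf^2/(f-r)^2$.
\end{itemize}
Consequently, if $f\to\infty$ and {\rm(G)} holds, then $D(f)\le n\exp\{-(1/2+o(1))f\}$.
\end{theorem}

Theorems \ref{lower} and \ref{upper} prove \eqref{main}. The next result is not part of that proof. It certifies that condition (G) loses nothing.

\begin{theorem}\label{necessary}
If $f\to\infty$ and $D(f)\le n\exp\{-(1/2+o(1))f\}$, then {\rm(G)} holds.
\end{theorem}

\begin{remark}
In \cite{SC}, the upper bound is asserted whenever $f\to\infty$ and $\liminf f/r\ge1$. This allows $\Omega_f$ to be empty, and excluding that case is not enough. Indeed, if $s/n\to0$, then $r\sim2\log(n/s)$ \cite{DJHS}, and $f=r+e^{-r}$ gives a nonempty class while violating {\rm(G)}. The gap lies in the proof of their inequality (2.2), where a term of size $n\exp\{-(1+o(1))\log(n/s)\}$ is treated as $O(s)$.
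\end{remark}

The two rates of main interest are unaffected. They need only Theorem \ref{lower} and Theorem \ref{upper}(a), even at the sharp constant $2$.

\begin{corollary}
Let $c_1\ge2$. Then $D(c_1\log n)=n^{1-c_1/2+o(1)}$. If $s/n\to0$, then also
\[
D\big(c_1\log(n/s)\big)=n(s/n)^{c_1/2+o(1)}.
\]
\end{corollary}

The same two vectors give the lower bound for the false discovery rate
$\FDR(\hb)=E_\beta[\FP(\hb)/\max(1,\|\hb\|_0)]$. We thereby recover the companion formula of \cite{SC}.

\begin{theorem}\label{fdr}
If $s/n\to0$ and $f=c_1\log(n/s)$ with $c_1>2$, then
\[
\inf_{\hb\in\Omega_f}\ \sup_{\beta\in\mB(n,s)}\FDR(\hb)=(s/n)^{c_1/2-1+o(1)}.
\]
\end{theorem}

If instead $s\asymp n$, this $f$ is bounded. Since $\FDR\ge E_\beta\FP/n$, Theorem \ref{lower} then shows that the minimax FDR stays away from zero.

\subsection{Linear Regression Models}

Now let $y=X\beta+\varepsilon$ with $\beta\in\mB(p,s)$, where the $n\times p$ matrix $X$ has columns $x_i$ and is independent of $\varepsilon\sim N(0,I_n)$. The two-point argument also gives the non-asymptotic regression bound of \cite{SC}.

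\begin{theorem}\label{regression}
Let $a>0$, let $P_0=\min_iP(|\|x_i\|^2/n-1|\le a)$, and let $c$ satisfy $cP_0>1$. Every estimator with risk at most $sf/n$ on $\mB(p,s)$ satisfies
\[
\sup_{\beta\in\mB(p,s)}E_\beta\FP(\hb)\ge(p-s+1)\,P_0\,\Phi\big(\Phi^{-1}(P_0-1/c)-\sqrt{(1+a)cf}\big),
\]
where expectations are over both $X$ and $y$.
\end{theorem}

\section{Conclusion and Discussion}\label{discussion}

The trade-off \eqref{main} is decided at a single coordinate. An estimator with risk $sf$ must often detect a signal slightly larger than $\sqrt f$, and a test that does so rejects a zero with probability at least $e^{-(1/2+o(1))f}$. Soft thresholding attains this exponent.

Like the estimator behind Theorem 2.2 of \cite{SC}, ours may depend on $s$ and $f$. We have not revisited the separate results of that paper on adaptive estimation, familywise error or selection consistency.

\appendix
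\section{Proofs of the Main Results}\label{mainproofs}

We first recall the Gaussian case of the Neyman--Pearson lemma.

\begin{lemma}\label{np}
Suppose that $dQ/dP=e^{\mu Z-\mu^2/2}$, where $\mu>0$ and $Z\sim N(0,1)$ under $P$. Then $P(A)\ge\Phi(\Phi^{-1}(Q(A))-\mu)$ for every event $A$.
\end{lemma}

\begin{proof}
Under $Q$ we have $Z\sim N(\mu,1)$, so $B=\{Z>\mu-\Phi^{-1}(Q(A))\}$ satisfies $Q(B)=Q(A)$. Thus $A\setminus B$ and $B\setminus A$ have equal $Q$-measure, and $dP/dQ$ is larger on the first set than on the second. Hence $P(A)\ge P(B)$, which is the claim.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{lower}]
Replace $\hb\in\Omega_f$ by its \emph{shuffle} $\Pi^{-1}\hb(\Pi y)$, where $\Pi$ is a uniformly random permutation matrix independent of $y$. This averages the risk and $E_\beta\FP$ over the permutations of $\beta$, so neither supremum increases. It also makes the pairs $(y_i,\hb_i)$ with a common value of $\beta_i$ exchangeable. Indeed, if a permutation $\sigma$ fixes $\beta$, then $(\sigma y,\Pi\sigma^{-1})$ has the same law as $(y,\Pi)$ and yields the estimate $\sigma\hb$.

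Fix $c>1$ and put $\mu=\sqrt{cf}$. Let $Q$ and $P$ be the laws of $(y,\Pi)$ under
\[
\beta=(\mu,\underbrace{\mu,\dots,\mu}_{s-1},0,\dots,0)\qquad\text{and}\qquad
\beta=(0,\underbrace{\mu,\dots,\mu}_{s-1},0,\dots,0),
\]
respectively, and let $A=\{\hb_1\neq0\}$. The first vector has $s$ signals, each costing $\mu^2$ when missed. The second has $n-s+1$ zeros. By exchangeability,
\begin{equation}\label{two}
s\mu^2Q(A^c)\le sf,\qquad E_P\FP(\hb)=(n-s+1)P(A).
\end{equation}
Thus $Q(A)\ge1-1/c$, and Lemma \ref{np} with $Z=y_1$ gives \eqref{nonasy}.

For the asymptotic statements, let $n\to\infty$ with $c$ fixed. For bounded $f$, then take the supremum over $c$. For $f\to\infty$, the bound is $n\exp\{-(c/2+o(1))f\}$, and we let $c\downarrow1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{upper}]
The soft threshold $S_t(x)=\sgn(x)(|x|-t)_+$ is 1-Lipschitz and maps $b+t\sgn b$ to $b$. Hence, for all real $x$ and $b$,
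\begin{equation}\label{lip}
|S_t(x)-b|\le|x-b-t\sgn b|.
\end{equation}

(a) Take $\hb_i=S_t(y_i)$ with $t^2=f-2\ge3$. By \eqref{lip}, a nonzero coordinate has risk at most $1+t^2=f-1$. A zero coordinate has risk
\[
2\int_0^\infty x^2\phi(t+x)\,dx\le2\phi(t)\int_0^\infty x^2e^{-tx}\,dx=\frac{4\phi(t)}{t^3}\le e^{-f/2}\le\frac sn .
\]
So $\hb\in\Omega_f$, and $E_\beta\FP(\hb)\le2n\Phi(-t)\le ne^{1-f/2}$.

(b) Choose $\rho\in(r,f)$ and $\widetilde\beta\in\Omega_\rho$, and take $\hb_i=S_t(\widetilde\beta_i)$ with $t=\sqrt f-\sqrt\rho$. By \eqref{lip} and Minkowski's inequality, the risk of $\hb$ is at most $(\sqrt{s\rho}+t\sqrt s)^2=sf$. Each false discovery of $\hb$ contributes at least $t^2$ to $\|\widetilde\beta-\beta\|^2$, so
\[
E_\beta\FP(\hb)\le s\rho/t^2\le4sf^2/(f-\rho)^2 .
\]
Now let $\rho\downarrow r$.

For the last statement, use (a) when $f\ge2\log(n/s)$. Otherwise $s<ne^{-f/2}$, and (b) suffices because $4f^2/(f-r)^2\le e^{o(f)}$ under (G).
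\end{proof}

\section{Proofs of the Complementary Results}\label{otherproofs}

Throughout this appendix, $\lambda=\sqrt{2\log(n/s)}$.

\begin{proof}[\bf Proof of Theorem \ref{necessary}]
The hypothesis implies $f\ge r$ for large $n$. If (G) fails, there are $\delta\in(0,1/2)$ and a subsequence along which
\begin{equation}\label{gap}
0\le f-r<u^5,\qquad u=e^{-\delta^2f}.
\end{equation}
We construct an estimator with risk at most $s(f-u^5)$, which contradicts the definition of $r$. The bounds below hold for large $n$ in the subsequence, uniformly over $\beta\in\mB(n,s)$.

Since $r\to\infty$, Theorem \ref{upper}(a) gives $r\le\lambda^2$. Theorems \ref{lower} and \ref{upper}(b) give
\[
ne^{-(1/2+o(1))r}\le D(r+1)\le4s(r+1)^2 .
\]
Hence $f\sim r\sim\lambda^2$. Call coordinate $i$ \emph{critical} if $\big||\beta_i|-\lambda\big|\le\delta\lambda$, and let $k$ be the number of critical coordinates.

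\emph{Step 1: a gain on the critical coordinates.} Take a shuffled $\hb\in\Omega_f$ with $\sup_\beta E_\beta\FP\le2D(f)$, and define $t$ by $\Phi(-t-1)=2D(f)/(n-s+1)$. The hypothesis and Theorem \ref{lower} give $t\sim\lambda$.

Suppose that $|\beta_i|=b>0$. If $\beta_i$ is replaced by zero, exchangeability shows that $i$ is selected with probability at most $\Phi(-t-1)$. Lemma \ref{np} therefore gives $P_\beta(\hb_i=0)\ge\Phi(t+1-b)$. Put $g_j=\sgn(y_j)1\{\hb_j=0,\ |y_j|>t\}$ for every $j$. Then
\[
E_\beta[g_i\beta_i]\ge b\{\Phi(t+1-b)-\Phi(t-b)\}-b\,\Phi(-t-b).
\]
The first term is nonnegative. If $i$ is critical, it is at least $\phi((\delta+o(1))\lambda)\ge u$. The subtracted term is at most $e^{-t^2/2}=o(u^2)$. Moreover, $\langle g,\hb\rangle=0$ and $E_\beta\|g\|^2\le s+ne^{-t^2/2}=se^{o(f)}$. Expanding the square gives
\begin{equation}\label{gain1}
E_\beta\|\hb+u^3g-\beta\|^2\le sf-2ku^4+su^5.
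\end{equation}

\emph{Step 2: a gain on the other coordinates.} Let $h_i=y_i1\{|y_i|>\lambda\}$. The zeros of $\beta$ contribute at most $2n\{\lambda\phi(\lambda)+\Phi(-\lambda)\}=O(s\lambda)$ to its risk. A signal of size $b$ contributes at most $1+b^2\Phi(\lambda-b)$. This is at most $1+(1-\delta)^2\lambda^2$ below the critical range, and at most $3f$ within it. Above that range it is $O(1)$, because $b-\lambda\ge\delta b/2$. Therefore
\begin{equation}\label{gain2}
E_\beta\|h-\beta\|^2\le(1-\delta)sf+3kf.
\end{equation}

By \eqref{gain1}, \eqref{gain2} and convexity, the estimator $(1-u^5)(\hb+u^3g)+u^5h$ has risk at most
\[
sf-su^5(\delta f-1)-ku^4(2-2u^5-3fu)\le s(f-u^5).
\]
Averaging it over $\Pi$ removes the randomization without increasing the risk. This contradicts \eqref{gap}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{fdr}]
\emph{Lower bound.} Shuffling does not increase the maximal FDR, so we keep the setting of the proof of Theorem \ref{lower}. As in \cite{SC}, we count only discoveries with a large observation.

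Let $I=\{1,s+1,\dots,n\}$ be the set of zeros under $P$. For $i\in I$, let $B_i$ be the event that $\hb_i\ne0$, that $y_i>\lambda$, and that at most $s$ other indices $j\in I$ have $y_j>\lambda$. Under $P$, the count $V=\sum_{i\in I}1_{B_i}$ satisfies $V\le\min(\FP,s+1)$. When $V\ge1$, the false discovery proportion is thus at least $V/(V+s-1)\ge V/(2s)$. By exchangeability, the FDR under $P$ is at least $(n-s+1)P(B_1)/(2s)$.

By \eqref{two} and Markov's inequality,
\[
Q(B_1^c)\le1/c+\Phi(\lambda-\mu)+n\Phi(-\lambda)/s=1/c+o(1).
\]
Lemma \ref{np} gives $P(B_1)\ge(s/n)^{cc_1/2+o(1)}$. Now let $c\downarrow1$.

\emph{Upper bound.} We use a capped Benjamini--Hochberg rule, with the usual leave-one-out argument \cite{BY}. Fix $0<\tau<c_1/2-1$, and put $q=(s/n)^\tau$ and $t_k^2=2\log\{n/(q\min(k,s))\}$. Let $R$ be the largest $k$ for which the $k$th largest $|y_i|$ is at least $t_k$, with $R=0$ if there is none. The estimator keeps the $R$ observations of largest magnitude and sets the others to zero.

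Let $R_i\ge1$ be the value of $R$ when $|y_i|$ is replaced by $\infty$. It is independent of $y_i$, and it equals $R$ whenever $y_i$ is kept. Since $2\Phi(-t_k)\le qk/n$,
\[
\FDR\le\sum_{i:\beta_i=0}E_\beta\frac{1\{|y_i|\ge t_{R_i}\}}{R_i}\le q .
\]

The $k$th largest discarded $|y_i|$ is below $t_{R+k}\le t_k$. The squares of the discarded observations on the support of $\beta$ therefore sum to at most $\sum_{k\le s}t_k^2\le s(t_s^2+2)$, using $s!\ge(s/e)^s$. By Minkowski's inequality, the risk on the support is at most $s(1+\sqrt{t_s^2+2})^2$. Off the support it is at most
\[
nE[\varepsilon_1^21\{|\varepsilon_1|\ge t_s\}]\le n(t_s^2+2)e^{-t_s^2/2}=qs(t_s^2+2).
\]
The total is at most $(2+2\tau+o(1))s\log(n/s)$, which is below $sf$ for large $n$. Now let $\tau\uparrow c_1/2-1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{regression}]
Shuffle the columns: generate $y=X\Pi\beta+\varepsilon$, and estimate $\beta$ by $\Pi^{-1}\hb(X,y)$. Take the same two vectors as before, with signal height $b=\sqrt{cf/n}$. As in \eqref{two}, the event $A$ that the first coordinate is selected satisfies $Q(A^c)\le1/c$ and $E_P\FP=(p-s+1)P(A)$.

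Let $x$ be the first column of $X\Pi$, and let $G=\{\|x\|^2\le(1+a)n\}$. Then $P(G)=Q(G)\ge P_0$, so $Q(A\mid G)\ge P_0-1/c$. Given $(X,\Pi)$ in $G$, the two laws of $y$ are Gaussian with identity covariance, and their means are at distance $b\|x\|\le\mu:=\sqrt{(1+a)cf}$.

Append one more observation, conditionally independent of $y$ and ignored by the estimator. Let it be $N(0,1)$ under $P$ and $N(\sqrt{\mu^2-b^2\|x\|^2},1)$ under $Q$. The distance between the means is now exactly $\mu$, so Lemma \ref{np} applies to $P(\cdot\mid G)$ and $Q(\cdot\mid G)$. The result follows from $P(A)\ge P_0\,P(A\mid G)$.
\end{proof}

\end{document}
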